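\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ev}{ev}

\title[Blow-ups and Kac--Moody flag varieties]{Blow-ups of products of projective spaces\\ and Kac--Moody flag varieties}
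\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $(-1)$-divisors on the blow-up $X_{a,b,c}$ of $(\PP^{c-1})^{a-1}$ at $b+c$ points correspond to the extremal weights of a representation of the Kac--Moody algebra of type $T_{a,b,c}$. We explain this correspondence for all $a,b,c$ and in all characteristics. The coordinatewise product of $b$ points of the universal torsor, suitably scaled, satisfies every relation among the extremal Pl\"ucker coordinates of the flag variety. This extends Okada's pfaffian identity and the embeddings of Derenthal, Serganova--Skorobogatov and Sturmfels--Velasco. Away from the $(-1)$-divisors, the torsor is an intersection of $b$ torus translates. We also show that the Cox ring is finitely generated over every rational polyhedral cone spanned by prime divisors of positive degree, and we determine the walls of the resulting chamber decomposition.
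\end{abstract}

\maketitle

\section{Introduction}

Batyrev conjectured that the universal torsor of a del Pezzo surface embeds in the cone over a flag variety $G/P$ with the same root system. This is now known in every degree, by work of Popov, Derenthal \cite{De}, Serganova and Skorobogatov \cite{SS1,SS3} and Zhgoon \cite{Zh}. In degrees two to five, Serganova and Skorobogatov \cite{SS2} went on to recover the torsor from torus translates of $G/P$. Sturmfels and Velasco \cite{SV} found the first family of examples in higher dimension. Using an identity of Okada \cite{Ok}, they embedded the torsor of $\PP^{n-3}$ blown up at $n$ points in the spinor variety.

All of these varieties occur among the blow-ups $X=X_{a,b,c}$ of $(\PP^{c-1})^{a-1}$ at $b+c$ points. The Weyl group $W$ of the tree $T_{a,b,c}$ acts on their Picard groups \cite{DO,Mu}. For very general points, the Cox ring $R$ is finitely generated if and only if $W$ is finite, that is, $\frac1a+\frac1b+\frac1c>1$ \cite{Mu,CT}. Sturmfels and Velasco asked how $X_{a,b,c}$ is related to the flag varieties of type $T_{a,b,c}$. We give one answer for all triples, whether or not $W$ is finite.

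We work over an uncountable algebraically closed field $k$ of any characteristic, with $a,b,c\ge2$ and $(a,c)\neq(2,2)$. The points are assumed to be Cremona general (Section~\ref{sec:geometry}), which holds for very general points. Let $\cE$ be the set of classes of $(-1)$-divisors, and let $\tau_\mu\in R$ be an equation of the divisor in the class $\mu$. Write $\cT$ for the universal torsor, $T$ for its torus, and $\cT^\circ\subset \cT$ for the locus where no $\tau_\mu$ vanishes.

The set $\cE$ is also the set of extremal weights of the fundamental representation attached to the end of the arm of length $b$. Let $Y$ be the cone over the corresponding flag variety, and let $f_\mu$ $(\mu\in\cE)$ be its extremal Pl\"ucker coordinates. In the polynomial ring $k[f]=k[f_\mu:\mu\in\cE]$ we have the ideal $I_G$ of relations among these coordinates, and the ideal $I_X$ of relations among the $\tau_\mu$. Put $Y_{\rm ext}=\Spec k[f]/I_G$. If the representation is minuscule, then $Y_{\rm ext}=Y$.

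\begin{theorem}\label{thm:main}
There are constants $\kappa_\mu\in k^*$ such that $I_G$ vanishes under the substitution
\begin{equation}\label{eq:okada}
f_\mu\,\longmapsto\,\kappa_\mu\cdot\tau_\mu\otimes\cdots\otimes\tau_\mu\,\in\, R^{\otimes b}.
\end{equation}
For $z=(z_2,\dots,z_b)\in(\cT^\circ)^{b-1}$ put $h(z)_\mu=\kappa_\mu\tau_\mu(z_2)\cdots\tau_\mu(z_b)$.
\begin{enumerate}
\item[(a)] The functions $h(z)_\mu\tau_\mu$ define a $T$-equivariant locally closed embedding $\cT\to Y_{\rm ext}$. It lifts equivariantly to $Y$ over $\cT^\circ$. If $W$ is finite, it lifts to an embedding of all of $\cT$ in $Y$.
\item[(b)] For very general $z^1,\dots,z^b\in(\cT^\circ)^{b-1}$ the inclusion
\[
I_X\,\supseteq\, h(z^1)\star I_G+\cdots+h(z^b)\star I_G
\]
becomes an equality in the Laurent polynomial ring $k[f^{\pm}]$.
\end{enumerate}
\end{theorem}

Here $h\star I$ is the image of $I$ under $f_\mu\mapsto h_\mu f_\mu$. For $(a,b,c)=(2,2,n-2)$, the substitution \eqref{eq:okada} says that a scaled product of two sections is a pfaffian. This is the form in which Okada's identity enters \cite{SV}. For del Pezzo surfaces of degree two to five, coordinatewise products and part (b) appear in \cite[\S2]{SS2}. We know of no earlier result of this kind for infinite $W$.

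The proof does not analyze individual representations. It rests on the following property of flag varieties. The set $\cE$ contains a family of cross-polytopes with $2(b+2)$ vertices, and each of them supports one quadric in $I_G$.

\begin{theorem}\label{thm:quadrics}
The cross-polytope quadrics generate $I_G\cdot k[f^\pm]$.
\end{theorem}

For Grassmannians, the analogous statement concerns the three-term Pl\"ucker relations, and Berenstein and Zelevinsky \cite{BZ} use such relations for full flag varieties. Cross-polytope quadrics of minuscule varieties are studied in \cite{CDFS}, and the problem of finding analogues of the three-term relations is raised in \cite{GKL}.

Our last theorem measures how much of the Cox ring is seen by the $\tau_\mu$. Let $\cC$ be the convex cone spanned by $\cE$. The degree of a divisor is its anticanonical degree, normalized so that $(-1)$-divisors have degree one.

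\begin{theorem}\label{thm:dream}
The cone $\cC$ contains every prime divisor of positive degree.
\begin{enumerate}
\item[(a)] For every rational polyhedral cone $\Pi\subset\cC$, the ring $\bigoplus_{D\in\Pi}R_D$ is finitely generated. Its elements are integral over the algebra generated by finitely many of the $\tau_\mu$.
\item[(b)] In the interior of $\cC$, the walls for the action of $T$ on $\Spec R$ are exactly the $W$-translates of the hyperplanes \eqref{eq:wall}. For each class $D$ in this interior and off the walls, $\Proj\bigoplus_n R_{nD}$ is a smooth projective variety.
\end{enumerate}
\end{theorem}

For finite $W$, part (a) gives a new proof of the finite generation theorem of Castravet and Tevelev \cite{CT}; see \cite{Cl} for recent work on the structure of these rings. Part (b) then answers \cite[Question 1.1(3)]{DZ}. For blow-ups of projective space with $W$ infinite, Brambilla, Dumitrescu, Postinghel and Santana S\'anchez \cite{BDPS} ask whether Weyl hyperplanes give the chamber decomposition in positive degree. Part (b) confirms this on the interior of $\cC$.

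Section~\ref{sec:geometry} describes the Cox ring and its Weyl symmetry. Theorem~\ref{thm:dream} is proved in Section~\ref{sec:chambers}, and Theorem~\ref{thm:quadrics} in Section~\ref{sec:flag}. We construct the constants $\kappa_\mu$ in Section~\ref{sec:identity} and prove Theorem~\ref{thm:main} in Section~\ref{sec:final}.

Two points are not settled here. When $W$ is infinite, our lift to $Y$ may have poles along $(-1)$-divisors in the coordinates of non-extremal weight, and we do not know whether they can be removed for very general points. Also, Theorem~\ref{thm:main}(b) is an equality only after the variables are inverted, so it does not decide the equality of polynomial ideals conjectured in \cite{SV}.

\section{Geometry of blow-ups of $(\PP^{c-1})^{a-1}$ at $b+c$ points}\label{sec:geometry}

In this section we set up coordinates in which the three arms of $T_{a,b,c}$ are visible. The material is largely classical \cite{DO,Mu,CT}. For the sake of induction we allow every $b\geq0$.

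Blow up $(\PP^{c-1})^{a-1}$ at the $c$ points whose components all equal the $j$-th coordinate point, $1\le j\le c$. The result is a toric variety, and its Cox ring is the polynomial ring in the entries of an $a\times c$ matrix $x=(x_{ij})$. The first row defines the exceptional divisors. The other rows define the strict transforms of the coordinate hyperplanes. The remaining $b$ points lie in the open torus, so they are given by a list $Q=(q_1,\dots,q_b)$ of $a\times c$ matrices with nonzero entries.

The Picard group $\Pic$ of $X$ consists of the triples $D=(r;s;m)\in\ZZ^a\times\ZZ^c\times\ZZ^b$ with $\sum r_i=\sum s_j$. We call this common sum $d$, and we put $\deg D=d-\sum m_l$. The Cox ring is the graded subring
\[
R=R(Q)=\bigoplus_{D\in\Pic}R_D\ \subset\ k[x][e_1^\pm,\dots,e_b^\pm].
\]
Here $R_D$ consists of the products $g(x)\,e_1^{-m_1}\cdots e_b^{-m_b}$, where $g$ has degree $r_i$ in row $i$, degree $s_j$ in column $j$, and multiplicity at least $m_l$ at $q_l$. The ring $R$ is normal, $T={\rm Hom}(\Pic,k^*)$ acts on it, and $\cT$ is an open subscheme of $\Spec R$.

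Let $E_l$ and $D_{ij}$ be the classes of $e_l$ and $x_{ij}$. The set $\cB$ consisting of all $E_l$, $D_{i1}$ and $D_{1j}$ is a basis of $\Pic$. The simple roots, and the values of their coroots on $D$, are
\[
\begin{array}{lll}
\alpha_l=E_l-E_{l+1}, & m_{l+1}-m_l & (1\le l<b),\\
\alpha_b=E_b-D_{11}, & d-r_1-s_1-m_b,\\
\beta_i=D_{i1}-D_{i+1,1}, & r_i-r_{i+1} & (1\le i<a),\\
\gamma_j=D_{1j}-D_{1,j+1}, & s_j-s_{j+1} & (1\le j<c).
\end{array}
\]
For $b\geq1$ they form the diagram $T_{a,b,c}$ with central node $\alpha_b$. The Weyl group $W$ preserves the degree. Let $\sigma_l$ be the reflection in $\alpha_l$. The class $\omega=E_1$ is the fundamental weight of the node $\alpha_1$, and $\cE=W\omega$. For $b=0$ we put $W=S_a\times S_c$ and $\cE=\{D_{ij}\}$. For $b\ge 1$, comparing coordinates gives
\begin{equation}\label{eq:coeff}
(\deg D)\,\omega-D=\sum_l(\deg D+m_1+\cdots+m_l)\,\alpha_l+\sum_i r_{>i}\,\beta_i+\sum_j s_{>j}\,\gamma_j,
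\end{equation}
where $r_{>i}=r_{i+1}+\cdots+r_a$ and $s_{>j}=s_{j+1}+\cdots+s_c$. The height of this vector is the \emph{depth} $\delta(D)$. It is a linear function, and only finitely many elements of $\cE$ have depth below a given bound.

The simple reflections other than $\sigma_b$ act on $Q$ by permuting matrices, rows or columns. The reflection $\sigma_b$ acts by a \emph{pivot}. First rescale the $x_{ij}$ so that all entries of $q_b$ are $1$. Then put
\begin{equation}\label{eq:pivot}
\tilde e_b=x_{11},\quad \tilde x_{11}=e_b,\quad \tilde x_{i1}=x_{i1},\quad \tilde x_{1j}=x_{1j},\quad
\tilde x_{ij}=\frac{x_{i1}x_{1j}-x_{11}x_{ij}}{e_b}\qquad(i,j\geq2).
\end{equation}
Keep $q_b$, and replace each other $q_l$ by the value of $\tilde x$ at $x=q_l$, $e_b=1$.

We call $Q$ \emph{Cremona general} if no finite sequence of these moves creates a zero entry. Up to rescaling, each move is a birational involution, so a very general $Q$ is Cremona general. Deleting a matrix preserves this property. We assume it from now on.

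\begin{prop}\label{prop:cremona}
For each $w\in W$ there are a Cremona general $Q^w$ and an algebra isomorphism $R(Q^w)\to R(Q)$ that takes degree $D$ to degree $wD$.
\end{prop}

\begin{proof}
Only the pivot needs an argument. Let $P=R(q_b)$, where $q_b$ has all entries $1$. The multiplicity of a homogeneous $g$ at $q_b$ is its order along the variety of rank one matrices. Where $x_{11}\neq0$, this variety is cut out by the coordinates $x_{i1}x_{1j}-x_{11}x_{ij}$. Hence
\[
P=k[x][e_b^\pm]\,\cap\, k[\tilde x][\tilde e_b^{\pm}].
\]
The substitution \eqref{eq:pivot} is an involution, so this description is symmetric in the two sets of variables. The ring $R(Q)$ is obtained from $P$ by imposing multiplicities at the points $(q_l,1)$, $l<b$. These points lie in both charts, and multiplicities of homogeneous elements are constant on torus orbits. Finally, the new variables have degrees $\sigma_bE_b$ and $\sigma_bD_{ij}$.
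\end{proof}

It follows that $R_\mu$ is one-dimensional for each $\mu\in\cE$. We fix a generator $\tau_\mu$, with $\tau_{E_l}=e_l$ and $\tau_{D_{ij}}=x_{ij}$. It also follows that the open sets
\[
\Aa_w=\{\tau_{wE_1}\cdots\tau_{wE_b}\neq0\}\subset\Spec R
\]
are isomorphic to $(k^*)^b\times k^{a\times c}$, with coordinates $\tau_{wE_l}$ and $\tau_{wD_{ij}}$.

Let $F_0=D_{11}+D_{22}$. The $2(b+2)$ classes
\[
\cP_0=\{D_{11},D_{22}\}\cup\{D_{12},D_{21}\}\cup\bigcup_{l}\{E_l,F_0-E_l\}
\]
form $b+2$ \emph{pairs} with sum $F_0$. A \emph{cross-polytope} is a set $\cP=w\cP_0\subset \cE$. Its pairs $\{\mu_i,\mu_i'\}$, $0\le i\le b+1$, have sum $F=wF_0$.

\begin{lemma}\label{lem:pencil}
The space $R_F$ has dimension two, and the products $u_i=\tau_{\mu_i}\tau_{\mu'_i}$ are pairwise non-proportional.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:cremona} we may take $\cP=\cP_0$. The space is spanned by $x_{11}x_{22}$ and $x_{12}x_{21}$. The remaining products are the binomials vanishing at $q_1,\dots,q_b$. If two of them were proportional, a pivot at one of the two matrices would create a zero in the other.
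\end{proof}

We write $R',\Pic',W',\cE',\cC'$ for the objects attached to $(q_2,\dots,q_b)$, and use double primes for $(q_3,\dots,q_b)$. Thus $\Pic=\ZZ\omega\oplus\Pic'$, and $W'$ is the stabilizer of $\omega$. The ring $R'$ is the part of $R$ with $m_1=0$, and
\begin{equation}\label{eq:chart}
R[e_1^{-1}]=R'[e_1^\pm].
\end{equation}
Such charts were used for del Pezzo surfaces by Batyrev and Popov \cite{BP}. The cross-polytopes through $\omega$ are the $W'$-translates of $\cP_0$. Deleting the pair that contains $\omega$ turns them into the cross-polytopes of $\cE'$.

Let $\fg$ be the complex Kac--Moody algebra of type $T_{a,b,c}$, and let $V$ be its irreducible module of highest weight $\omega$. We regard the weights of $V$ as elements of $\Pic$. We use two facts from \cite[Propositions 11.2 and 11.3]{Kac} about the irreducible module with dominant integral highest weight $\Lambda$. Its weights lie in the convex hull of $W\Lambda$. A dominant integral $\lambda\le\Lambda$ is one of its weights if every component of the support of $\Lambda-\lambda$ contains a node on which $\Lambda$ is positive.

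\begin{lemma}\label{lem:cone}
Let $b\ge1$.
\begin{enumerate}
\item[(a)] The projection $\Pic\to\Pic'$ along $\omega$ maps $\cC$ into $\cC'$.
\item[(b)] Suppose $D$ is effective, $\deg D>0$, and no $(-1)$-divisor is a fixed component of $|D|$. Then $D\in\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Grade $\fg$ by the coefficient of $\alpha_1$. The negative part is generated by $\fg_{-1}$, which is an integrable module of highest weight $-\alpha_1$ over the Levi subalgebra. So each weight of $V$ equals $\omega$ plus a nonnegative combination of $W'(-\alpha_1)$. The projection maps this orbit onto $\cE'$.

(b) By Proposition~\ref{prop:cremona}, all coordinates $r_i,s_j,m_l$ of all $wD$ are nonnegative. Replace $D$ by an element of its orbit with $d$ minimal. Sort it so that $r$ and $s$ decrease and $m$ increases. Since $\sigma_b$ adds $\langle D,\alpha_b^\vee\rangle$ to $d$, the class $D$ is now dominant. By \eqref{eq:coeff}, the vector $(\deg D)\omega-D$ is nonnegative, with connected support containing $\alpha_1$. The two facts above give $D\in\cC$.
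\end{proof}

\section{Exceptional generators and Mori chambers}\label{sec:chambers}

This section contains the proof of Theorem~\ref{thm:dream}. The idea is to use the depth function to move any valuation into one of finitely many charts \eqref{eq:chart}. For a rational class $D$, let $\cU_D\subset\Spec R$ be its semistable locus. This is the union of the sets $\{g\neq0\}$ over all $g\in R_{nD}$ and $n>0$.

\begin{prop}\label{prop:finite}
Let $\Pi$ be a cone spanned by finitely many elements of $\cE$. There are finite sets $S\subset\cE$ and $\Omega\subset W$ with the following properties.
\begin{enumerate}
\item[(a)] For $D\in\Pi$, every element of $R_D$ is integral over $k[\tau_\mu:\mu\in S]$.
\item[(b)] For rational $D$ in the interior of $\Pi$, we have $\cU_D\subset\bigcup_{w\in\Omega}\Aa_w$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $b$, the case $b=0$ being clear. Choose $L>0$ so large that $\lambda=\delta-L\deg$ is nonpositive on $\Pi$. The set $S_0=\{\mu\in\cE:\lambda(\mu)\le0\}$ is finite, and $\lambda(\omega)<0$.

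For $\mu=w\omega\in S_0$, let $R^\mu\cong R(Q^w)'$ be the part of $R$ with degrees in $w\Pic'$. By Lemma~\ref{lem:cone}(a), the projection of $\Pi$ along $\mu$ lies in a cone spanned by finitely many elements of $w\cE'$. Induction provides a finite set $S_\mu\subset w\cE'$ for this cone. Let $S$ be the union of $S_0$ and the $S_\mu$. For $g\in R_D$ with $D\in\Pi$, equation \eqref{eq:chart} gives
\begin{equation}\label{eq:factor}
g=g_\mu\,\tau_\mu^{\,n},\qquad n\in\ZZ,\quad g_\mu\in R^\mu \text{ integral over } k[\tau_\nu:\nu\in S_\mu].
\end{equation}

Let $\val$ be a valuation of the fraction field of $R$, trivial on $k$, with $\val(\tau_\nu)\geq0$ for all $\nu\in S$. For (a) we must show that $\val(g)\geq0$. In the divisible hull of the value group, put
\[
\epsilon=\min\bigl\{\val(\tau_\nu)/|\lambda(\nu)|\,:\,\nu\in S,\ \lambda(\nu)<0\bigr\}\ \geq 0 .
\]
Define
\[
\val_\epsilon\Bigl(\sum_C g_C\Bigr)=\min_C\bigl(\val(g_C)+\epsilon\lambda(C)\bigr),\qquad g_C\in R_C.
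\]
This is a valuation, since it is the pullback of a Gauss valuation under the coaction $R\to R[\Pic]$. It is nonnegative on $\tau_\nu$ for all $\nu\in S$, and it vanishes on $\tau_\mu$ for some $\mu\in S_0$. By \eqref{eq:factor} we get $\val_\epsilon(g)=\val_\epsilon(g_\mu)\geq0$. Hence $\val(g)\geq-\epsilon\lambda(D)\geq0$.

For (b), let $g\in R_{nD}$ be nonzero at a point $y$. By (a), some monomial in the $\tau_\nu$, $\nu\in S$, is nonzero at $y$ and has as its degree a positive multiple of $D$. Since $\lambda(D)\le0$, this monomial has a factor $\tau_\mu$ with $\mu\in S_0$. So $\tau_\mu(y)\neq0$ and $g_\mu(y)\neq0$. The projection of $D$ is interior to the projected cone, and we conclude by induction, applied to $R^\mu$.
\end{proof}

For nonempty proper subsets $I\subset\{1,\dots,a\}$ and $J\subset\{1,\dots,c\}$, consider the hyperplane
\begin{equation}\label{eq:wall}
\sum_{i\in I}r_i=\sum_{j\in J}s_j .
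\end{equation}
When $a=2$, these are the hyperplanes attached to linear spans of the blown-up points. We say that a rational class $D$ \emph{lies on a wall} if $\cU_D$ is not constant in a neighborhood of $D$. For Mori dream spaces, these walls bound the Mori chambers \cite{HK}.

\begin{proof}[Proof of Theorem~\ref{thm:dream}]
A prime divisor of positive degree is either a $(-1)$-divisor or satisfies the hypotheses of Lemma~\ref{lem:cone}(b). So it lies in $\cC$.

(a) Enlarge $\Pi$ to a cone as in Proposition~\ref{prop:finite}. Let $B\subset R$ be generated by the homogeneous elements integral over $k[\tau_\mu:\mu\in S]$. The fraction field of $R$ is finitely generated, so $B$ is a finitely generated algebra by the finiteness of integral closure. We have $B_D=R_D$ for $D\in\Pi$. Gordan's lemma now gives finite generation over the original cone.

(b) For a point $y$ of $\Spec R$, let $K(y)$ be the cone spanned by the degrees of homogeneous elements not vanishing at $y$. Then $y\in\cU_D$ if and only if $D\in K(y)$. By Proposition~\ref{prop:finite}(a), the cone $K(y)$ agrees on $\Pi$ with the cone spanned by $\{\mu\in S:\tau_\mu(y)\neq0\}$. So on each $\Pi$ only finitely many cones occur, and they are rational polyhedral.

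We use the following degeneration. If a rational linear form $\phi$ is nonnegative on $K(y)$, there is a point $y_\phi$ with $g(y_\phi)=g(y)$ for $g\in R_C$ with $\phi(C)=0$, and $g(y_\phi)=0$ for all other homogeneous $g$. Note also that all $W$-translates of an interior class of $\cC$ have $r_i,s_j>0$.

Suppose that $D$ is interior to $\cC$ and lies on no translate of a hyperplane \eqref{eq:wall}. A point $y\in\cU_D$ lies in some $\Aa_w$, so it is a smooth point. By symmetry take $w=1$. Some monomial in the $x_{ij}$, with row and column sums proportional to $(r,s)$, is nonzero at $y$. Its variables form a bipartite graph. Each component of this graph has equal row and column sums, so the graph is connected and spanning. The classes of its edges, together with the $E_l$, therefore generate $\Pic$.

Thus $T$ acts freely on $\cU_D$, and the quotient $\Proj\bigoplus R_{nD}$ is smooth. It is projective by (a). If $D$ were on the boundary of some $K(y)$, a supporting form $\phi$ would give a point $y_\phi\in\cU_D$ with positive-dimensional stabilizer. So $D$ is interior to every $K(y)$ that contains it, and $D$ is not on a wall.

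Conversely, let $H$ be the hyperplane \eqref{eq:wall}, and view its equation $\lambda$ as a one-parameter subgroup of $T$. Its fixed locus $Z$ in $\Aa_1$ consists of the block matrices supported on $(I\times J)\cup(I^c\times J^c)$. Choose $y\in Z$ such that $\tau_\mu(y)\neq0$ whenever $\tau_\mu$ is not identically zero on $Z$. Then $K(y)$ spans $H$ and meets the interior of $\cC$. We claim that it contains every point of $H$ interior to $\cC$. This shows that these points lie on walls, and the same follows for the $W$-translates of $H$.

If the claim fails, then the relative boundary of $K(y)$ in $H$ contains a rational class $D$ interior to $\cC$. Take a supporting form $\phi$ at $D$ that is nonzero on $H$. The point $y_\phi\in\cU_D$ lies in some $\Aa_w$. Hence $y\in\Aa_w$ and $\phi(wE_l)=0$ for all $l$. The fixed locus of $\lambda$ in $\Aa_w$ is irreducible and shares a dense open subset with $Z$. So
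\[
\Gamma=\{(i,j):\tau_{wD_{ij}}(y)\neq0\}=\{(i,j):\lambda(wD_{ij})=0\}.
\]
Since $\lambda(wD_{ij})$ is a function of $i$ plus a function of $j$, the graph $\Gamma$ is a disjoint union of complete bipartite graphs.

Modulo the $wE_l$, the class $D$ is a nonnegative combination of the $wD_{ij}$ with $(i,j)\in\Gamma$. The row and column sums of $w^{-1}D$ are positive. Taking a rank one matrix on each block of $\Gamma$, we can make all coefficients of this combination positive. As $\phi(D)=0$, the form $\phi$ vanishes on all these classes, hence on $K(y)$ and on $H$. This is a contradiction.
\end{proof}

\begin{remark}
Suppose $W$ is finite and $D\neq0$ is effective. Then $\sum_w wD$ is a nonzero effective invariant class, so it is a positive multiple of $\sum_{\mu\in\cE}\mu$. Hence $\deg D>0$. Thus $\cC$ is the effective cone, and Theorem~\ref{thm:dream}(a) shows that $R$ is finitely generated.
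\end{remark}

\section{Flag varieties and their cross-polytope quadrics}\label{sec:flag}

In this section we define $Y$ and prove Theorem~\ref{thm:quadrics}. Let $V_\ZZ$ be the lattice in $V$ generated from a highest weight vector by the divided powers of the Chevalley generators. For each real root $\xi$ there are operators $U_\xi(t)=\exp(te_\xi)$, which are polynomial in $t$ on each vector of $V_\ZZ$. Over $\mathbb C$ they generate a group $G$. Choose generators $v_\mu$ of the rank one lattices $V_{\ZZ,\mu}$, $\mu\in\cE$, and let $f_\mu$ be the dual coordinates. The standard lifts of elements of $W$ permute the vectors $\pm v_\mu$.

Consider the affine space over $k$ whose points over a $k$-algebra $A$ are $\prod_\lambda V_{\ZZ,\lambda}\otimes A$. We let $Y$ be the Zariski closure in this space of the vectors
\[
t\cdot U_{\xi_1}(t_1)\cdots U_{\xi_n}(t_n)\,v_\omega\qquad(t,t_i\in k).
\]
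For finite $W$ this is the affine cone over $G/P$. In general it is the cone over the thick flag variety. The coordinate ring $k[Y]$ is graded by $\Pic$, with $f_\mu$ in degree $\mu$, and $I_G$ is the kernel of $k[f]\to k[Y]$.

The next lemma is a special case of the quadratic equations of Peterson and Kac \cite{PK}.

\begin{lemma}\label{lem:theta}
Let $b\geq1$. For each cross-polytope $\cP$ there is a quadric
\[
\Theta_\cP=\sum_{i=0}^{b+1}\varepsilon_i f_{\mu_i}f_{\mu_i'},\qquad\varepsilon_i=\pm1,
\]
that vanishes on $Gv_\omega$. It is unique up to sign, and it lies in $I_G$.
\end{lemma}

\begin{proof}
We may take $\cP=\cP_0$. The nodes $\alpha_1,\dots,\alpha_b,\beta_1,\gamma_1$ generate a subalgebra $\mathfrak d\cong\mathfrak{so}_{2b+4}$. The $\mathfrak d$-module generated by $v_\omega$ is the vector representation, with weights $\cP_0$. Let $\Theta_\cP$ be its invariant quadratic form. The coefficients agree up to sign, because the Weyl group of $\mathfrak d$ is transitive on the pairs.

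For $v\in Gv_\omega$, the tensor $v\otimes v$ lies in $U(\mathfrak n^-)(v_\omega\otimes v_\omega)$. Since $2\omega-F_0$ is supported on the nodes of $\mathfrak d$, the component of weight $F_0$ lies in $U(\mathfrak d)(v_\omega\otimes v_\omega)$. The invariant form kills this module, so $\Theta_\cP(v)=0$. This is an identity of integer polynomials in the parameters $t_i$, so it also holds over $k$. Uniqueness holds because $Gv_\omega$ contains all nonzero isotropic vectors of the vector representation.
\end{proof}

For the rest of this section let $b\geq2$. The highest root of $\mathfrak d$ is
\[
\theta=\alpha_1+2\alpha_2+\cdots+2\alpha_b+\beta_1+\gamma_1=E_1+E_2-F_0.
\]
Let $M$ be the monoid generated by the simple roots other than $\alpha_1$.

\begin{lemma}\label{lem:ineq}
Let $\nu\in\cE$ and $\nu\neq\omega$.
\begin{enumerate}
\item[(a)] If $\nu\in\cP_0$, then $\omega-\nu$ equals $\theta+\alpha_1$ or lies in $\theta-M$.
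\item[(b)] If $\langle\nu,\alpha_1^\vee\rangle>0$, then $\omega-\nu\in n\theta+M$ for some $n\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is read off from the vector representation of $\mathfrak d$.

For (b), write $\nu=(r;s;m)$, so that $m_2>m_1$. Then $\nu$ is none of the $E_l$. It is the class of a prime divisor, so all $m_l\geq0$. All elements of $\cE$ have $r_i,s_j\geq0$. Move $m_2$ to the last position and apply $\sigma_b$. The new values of $s_1$ and $r_1$ are $d-r_1-m_2$ and $d-s_1-m_2$, so these numbers are nonnegative.

Put $n=1+m_1$, so that $1\le n\le m_2$. By \eqref{eq:coeff}, the coefficient of $\alpha_1$ in $\omega-\nu$ is $n$. Those of $\alpha_2,\dots,\alpha_b$ are at least $n+m_2\geq2n$. Those of $\beta_1$ and $\gamma_1$ are $d-r_1\geq n$ and $d-s_1\geq n$. All others are nonnegative.
\end{proof}

\begin{theorem}\label{thm:lift}
Let $A$ be a $k$-algebra, and let $(p_\mu)_{\mu\in\cE}$ be units of $A$ that satisfy all the quadrics $\Theta_\cP$. Then there is a point $v\in Y(A)$ with $f_\mu(v)=p_\mu$ for all $\mu$. If $A$ is graded by $\Pic$ and $p_\mu\in A_\mu$, then $v$ can be chosen so that $k[Y]\to A$ is graded.
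\end{theorem}

\begin{proof}
List $\cE$ in order of nondecreasing depth. We start with $v=p_\omega v_\omega$ and correct one coordinate at a time. Suppose $v\in Y(A)$ has the right coordinates at all weights preceding $\mu\neq\omega$. Write $\mu=w\omega$ with $w$ of minimal length. Then $\xi=w\alpha_1$ is a negative root, and $w$ maps all other simple roots to positive roots. For $\nu\in\cE$ we have
\begin{equation}\label{eq:depth}
\delta(w\nu)-\delta(\mu)=\hgt\, w(\omega-\nu).
\end{equation}

Suppose first that $w\theta$ is negative. By \eqref{eq:depth} and Lemma~\ref{lem:ineq}(a), all other elements of $w\cP_0$ have smaller depth than $\mu$. Both $v$ and $p$ satisfy $\Theta_{w\cP_0}$, and the coefficient of $f_\mu$ in this equation is a unit. So $f_\mu(v)=p_\mu$ already, and we leave $v$ unchanged.

Now suppose that $w\theta$ is positive. The operator $U_\xi(t)$ can change the coordinate $f_{w\nu}$ only if $\nu-\alpha_1$ is a weight of $V$. An extremal weight lies at an end of its $\alpha_1$-string, so this forces $\langle\nu,\alpha_1^\vee\rangle>0$. By \eqref{eq:depth} and Lemma~\ref{lem:ineq}(b), either $w\nu=\mu$ or $w\nu$ is strictly deeper than $\mu$. Thus no earlier coordinate changes. Moreover,
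\[
f_\mu(U_\xi(t)v)=f_\mu(v)\pm t\,f_{\mu-\xi}(v).
\]
The weight $\mu-\xi=w\sigma_1\omega$ lies in $\cE$ and has smaller depth than $\mu$. So $f_{\mu-\xi}(v)=p_{\mu-\xi}$ is a unit. We solve for $t$ and replace $v$ by $U_\xi(t)v$. In the graded case $t\in A_\xi$, so homogeneity is preserved.

In the second case, $\mu$ is the unique element of least depth in $\cE$ on which $\xi^\vee$ is positive. Hence each root $\xi$ is used at most once. The operator $U_\xi(t)$ does not affect components of depth less than $|\hgt\xi|$, so every component of $v$ changes only finitely often. The limit lies in $Y(A)$, because each equation of $Y$ involves finitely many coordinates.
\end{proof}

Theorem~\ref{thm:quadrics} follows by taking for $A$ the quotient of $k[f^\pm]$ by the quadrics $\Theta_\cP$.

\section{An identity involving $b$ copies of the Cox ring}\label{sec:identity}

We now construct the constants $\kappa_\mu$. Let $\cP$ be a cross-polytope. By Lemma~\ref{lem:pencil}, the $u_i$ give $b+2$ distinct points of a projective line. By the Vandermonde determinant, there is a linear relation
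\begin{equation}\label{eq:lagrange}
\sum_{i=0}^{b+1}\rho_i\,u_i^{\otimes b}=0\qquad\text{in }R_F^{\otimes b},
\end{equation}
which is unique up to a scalar and has all $\rho_i\neq0$. This is Lagrange interpolation. It has as many terms as $\Theta_\cP$, and our task is to match the coefficients for all $\cP$ at once.

Let $S\subset\cE$. We say that a function $\kappa:S\to k^*$ \emph{fits} $\cP$ if $\varepsilon_i\kappa_{\mu_i}\kappa_{\mu_i'}/\rho_i$ has the same value for all pairs of $\cP$ contained in $S$. This property is preserved by restriction, and by multiplication by a character of $\Pic$.

The \emph{star} of $\mu=w\omega$ is $\St(\mu)=w(\{\omega\}\cup\cE')$. It contains the basis $w\cB$. We call $w\omega$ and $w\sigma_1\omega$ \emph{adjacent}. This makes $\cE$ a connected graph, in which the neighbors of $\mu$ are the other elements of its star.

\begin{lemma}\label{lem:rigid}
Let $b\geq0$ and $\chi:\cE\to k^*$. Suppose that, in each cross-polytope, $\chi_{\mu_i}\chi_{\mu'_i}$ is independent of $i$. Then $\chi$ extends to a character of $\Pic$.
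\end{lemma}

\begin{proof}
For $b=0$, the hypothesis says that the matrix $(\chi_{D_{ij}})$ has rank one. For $b\geq1$, induction shows that $\chi$ agrees on each star with a character. Since $\sigma_1\cB=\cB$, the stars of adjacent vertices share a basis. So these characters coincide.
\end{proof}

\begin{prop}\label{prop:kappa}
For $b\geq1$ there is a function $\kappa:\cE\to k^*$ that fits every cross-polytope. Equivalently, the tensors $\kappa_\mu\tau_\mu^{\otimes b}$ satisfy all the quadrics $\Theta_\cP$.
\end{prop}

\begin{proof}
We use induction on $b$. For $b=1$, the variety $Y$ is the cone over the Grassmannian ${\rm Gr}(a,a+c)$. Rescale so that $q_1$ has all entries $1$. A $j\times j$ minor of $x$ vanishes to order at least $j-1$ at $q_1$. Multiplying these minors by $e_1^{1-j}$, for $j\geq 0$, gives nonzero multiples of all the $\tau_\mu$. Up to signs they are the Pl\"ucker coordinates of the matrix $({\rm Id}\mid x/e_1)$, multiplied by $e_1$. This settles the case $b=1$.

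Let $b\geq2$. We first solve the problem on each star and then glue the solutions. Let $\cN_\mu$ be the set of functions on $\St(\mu)$ that fit all cross-polytopes through $\mu$.

\smallskip
\emph{Step 1: $\cN_\mu$ is nonempty.} By Proposition~\ref{prop:cremona} and the lifts of $W$ to $G$, we may assume $\mu=\omega$. Let $\ev:R'\to k$ be evaluation at $x=q_1$, $e_l=1$. A homogeneous element of $R'$ is killed by $\ev$ if and only if it is divisible by $e_1$ in $R$. For $\nu\in\cE'$ we have $\ev(\tau_\nu)\neq0$, because an element of $W'$ carries $\nu$ to $E_2$, and $e_1$ does not divide $e_2$.

Let $\cP$ pass through $\omega=\mu_0$, and let $\cP'$ be the corresponding cross-polytope of $\cE'$. Apply $\ev$ to the last tensor factor in \eqref{eq:lagrange}. Since $\ev(u_0)=0$, we find
\[
\sum_{i=1}^{b+1}\rho_i\ev(u_i)\,u_i^{\otimes(b-1)}=0 .
\]
This is the relation \eqref{eq:lagrange} for $\cP'$.

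The Levi subgroup $G'$ obtained by deleting the node $\alpha_1$ generates from $v_{E_2}$ its module $V'\subset V$ of highest weight $E_2$. The orbit $G'v_{E_2}$ lies in $Gv_\omega$, and $f_\omega$ vanishes on it. By the uniqueness in Lemma~\ref{lem:theta}, we get $\Theta_{\cP'}=\pm\sum_{i\geq1}\varepsilon_if_{\mu_i}f_{\mu_i'}$.

Now take $\kappa'$ on $\cE'$ from the induction hypothesis, and put $\kappa_\omega=1$ and $\kappa_\nu=\kappa'_\nu/\ev(\tau_\nu)$ for $\nu\in\cE'$. By the two comparisons just made, this function lies in $\cN_\omega$.

\smallskip
\emph{Step 2: transport along an edge.} For adjacent vertices $\mu=wE_1$ and $\nu=wE_2$, put
\[
\St(\mu,\nu)=w(\{E_1,E_2\}\cup\cE'').
\]
This set is well defined and symmetric in $\mu,\nu$, because $\cE''$ is stable under $\sigma_1$ and under the stabilizer $W''$ of $(E_1,E_2)$. It lies in both stars and contains $w\cB$. Let $\cN_{\mu\nu}$ be the set of functions on it that fit all cross-polytopes through both $\mu$ and $\nu$.

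Lemma~\ref{lem:rigid}, applied to $\cE'$ and $\cE''$, shows that $T$ acts transitively on $\cN_\mu$ and on $\cN_{\mu\nu}$. It acts freely, since the domains contain a basis. So the restriction maps
\[
\cN_\mu\longrightarrow\cN_{\mu\nu}\longleftarrow\cN_\nu
\]
are bijections. They define a transport $\cN_\mu\to\cN_\nu$.

\smallskip
\emph{Step 3: the transport has no monodromy.} Consider the set of pairs $(w,\kappa)$ with $\kappa\in\cN_{w\omega}$. Let a simple reflection $\sigma\neq\sigma_1$ act by $(w,\kappa)\mapsto(w\sigma,\kappa)$. Let $\sigma_1$ act by replacing $w$ with $w\sigma_1$ and transporting $\kappa$. These maps are involutions, and we check the remaining Coxeter relations.

Relations not involving $\sigma_1$ are clear. A simple reflection other than $\sigma_1,\sigma_2$ fixes $E_1$ and $E_2$, so its action commutes with that of $\sigma_1$. Both $\sigma_1$ and $\sigma_2$ preserve $\cB$, and their actions do not change the restriction of $\kappa$ to $w\cB$. This restriction determines an element of $\cN_{w\omega}$, so $(\sigma_1\sigma_2)^3$ acts trivially.

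We obtain a right action of $W$. Any one orbit gives a family of functions $\kappa^\mu\in\cN_\mu$, indexed by $\mu\in\cE$, that is compatible with transport. Define $\kappa_\mu=\kappa^\mu_\mu$. If $\nu$ is adjacent to $\mu$, then $\kappa^\mu_\nu=\kappa^\nu_\nu$. So $\kappa$ restricts to $\kappa^\mu$ on every star. Given two pairs of a cross-polytope $\cP$, choose $\mu$ in a third pair. The two pairs lie in $\St(\mu)$, and $\kappa^\mu$ fits $\cP$. Hence $\kappa$ fits $\cP$.
\end{proof}

\begin{remark}
For $b=2$, Step 1 produces products of two Pl\"ucker coordinates divided by a third. When also $a=2$, these are the entries of the skew-symmetric matrix in Okada's identity \cite[\S3]{SV}.
\end{remark}

\section{The Cox ring inside the flag variety}\label{sec:final}

In this section we prove Theorem~\ref{thm:main}. One more ingredient is needed. Let $I_{\rm lin}\subset I_X$ be the ideal generated by the linear relations among the products $u_0,\dots,u_{b+1}$, as $\cP$ runs over all cross-polytopes. By Lemma~\ref{lem:pencil}, each $\cP$ contributes a space of relations of dimension $b$.

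\begin{lemma}\label{lem:pencilideal}
The ideals $I_{\rm lin}$ and $I_X$ agree in $k[f^\pm]$.
\end{lemma}

\begin{proof}
Put $A=k[f^\pm]/I_{\rm lin}k[f^\pm]$, and let $S_w$ be the set of all $wE_l$ and $wD_{ij}$. The ring $R$ lies in the Laurent polynomial ring in the $\tau_\nu$, $\nu\in S_w$. So there is a unique homomorphism $\psi_w:R\to A$ with $\psi_w(\tau_\nu)=f_\nu$ for $\nu\in S_w$.

For a simple reflection $\sigma\neq\sigma_b$ we have $S_{w\sigma}=S_w$. For $\sigma=\sigma_b$, each new variable is determined by a relation
\[
e_b\tilde x_{ij}+x_{11}x_{ij}=x_{i1}x_{1j}
\]
from \eqref{eq:pivot}, written in the coordinates of $\Aa_w$. This relation belongs to $I_{\rm lin}$. Thus $\psi_w(\tau_\nu)=f_\nu$ also for $\nu\in S_{w\sigma}$, and so $\psi_w=\psi_{w\sigma}$. All the $\psi_w$ therefore coincide, and they send every $\tau_\mu$ to $f_\mu$. It follows that $I_X$ maps to zero in $A$.
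\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\kappa$ from Proposition~\ref{prop:kappa}. The substitution \eqref{eq:okada} kills all $\Theta_\cP$, and it sends the variables to nonzero elements of a domain. By Theorem~\ref{thm:quadrics} it kills $I_G$. Evaluating the last $b-1$ tensor factors at $z$ gives $h(z)\star I_G\subseteq I_X$.

(a) This inclusion defines an equivariant closed embedding $\Spec k[f]/I_X\to Y_{\rm ext}$. We check that $\cT\to\Spec k[f]/I_X$ is an open immersion. The divisors $E_l$ are pairwise disjoint, and they do not meet $\{x_{11}=0\}$ in $X$. So $\cT$ is covered by $\Aa_1$ and the sets $\{x_{11}\prod_{l'\neq l}e_{l'}\neq0\}$, which are charts of the form $\Aa_w$. The coordinate ring of $\Aa_w$ is generated by some of the $\tau_\mu$ and the inverses of the $\tau_{wE_l}$. Hence $\Aa_w$ is the preimage of a principal open subset of $\Spec k[f]/I_X$ and maps isomorphically onto it.

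Now apply Theorem~\ref{thm:lift} to $A=R[\tau_\mu^{-1}:\mu\in\cE]$ and $p_\mu=h(z)_\mu\tau_\mu$. We obtain a graded homomorphism $k[Y]\to A$, which is the lift over $\cT^\circ$.

Suppose that $W$ is finite. The $f_\mu$ have no common zero on $G/P$, because the $W$-translates of the big cell cover it. So $k[Y]$ is integral over $k[f]/I_G$. As $R$ is normal, the image of $k[Y]$ lies in $R$. The resulting map $\cT\to Y$ is an embedding, since its composition with $Y\to Y_{\rm ext}$ is one.

(b) For each cross-polytope, the quadric $h(z)\star\Theta_\cP$ is a nonzero multiple of
\[
\sum_{i=0}^{b+1}\rho_i\,u_i(z_2)\cdots u_i(z_b)\,f_{\mu_i}f_{\mu_i'} .
\]
Evaluations at points of $\cT^\circ$ span the dual of $R_F$. As $z$ varies, these quadrics therefore span a space whose dimension is the rank of the tensors $u_i^{\otimes(b-1)}$. By Lemma~\ref{lem:pencil} this rank is $b$. So they span all linear relations among the $u_i$, and $b$ general values of $z$ give a basis. There are only countably many cross-polytopes. Hence for very general $z^1,\dots,z^b$ we have
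\[
I_{\rm lin}\,\subseteq\, h(z^1)\star I_G+\cdots+h(z^b)\star I_G\,\subseteq\, I_X .
\]
Lemma~\ref{lem:pencilideal} completes the proof.
\end{proof}

\end{document}
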